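\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}

\begin{document}

\title[A short proof of the bound for Lagrange polynomials of Leja points]
{A short proof of the uniform bound for the Lagrange polynomials of Leja points for the unit disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Irigoyen proved that the fundamental Lagrange polynomials of every section of a Leja sequence for the complex unit disk are bounded on the disk by $\pi\exp(3\pi)$. We give a short, self-contained proof of this theorem, which also lowers the constant to $8$. It reduces the problem to a product of cosines and estimates that product by two telescoping sums.
\end{abstract}

\maketitle

\tableofcontents

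\section{Introduction}

\subsection{Leja points and their Lagrange polynomials}

Let $\overline{\D}=\{z\in\C,\ |z|\leq1\}$ be the closed unit disk. To distinct points $\eta_1,\ldots,\eta_N$ one attaches the fundamental Lagrange interpolation polynomials (\emph{FLIPs})
\begin{equation}\label{flip}
l_k^{(N)}(z)=\prod_{j=1,\,j\neq k}^{N}\frac{z-\eta_j}{\eta_k-\eta_j}\,,
\qquad k=1,\ldots,N.
\end{equation}
The supremum of $|l_k^{(N)}|$ measures how much an error in the value at $\eta_k$ can affect the interpolant. We consider the following nodes, which go back to Edrei~\cite{edrei} and Leja~\cite{leja}.

\begin{definition}
A sequence $(\eta_1,\eta_2,\ldots)$ in $\overline{\D}$ is a \emph{Leja sequence for the unit disk} if $|\eta_1|=1$ and, for every $N\geq1$, the modulus of
\[
P_N(z)=\prod_{j=1}^{N}(z-\eta_j)
\]
attains its maximum over $\overline{\D}$ at $\eta_{N+1}$. Its first $N$ points form its \emph{$N$-Leja section}.
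\end{definition}

These maxima are positive, so the points are distinct. There may be several maximizers at a given step, and any of them may be chosen.

\subsection{Main result and earlier work}

We prove the following statement.

\begin{theorem}\label{main}
For every Leja sequence for the unit disk,
\[
\sup_{N\geq k\geq1}\left(\sup_{z\in\overline{\D}}\left|l_k^{(N)}(z)\right|\right)\leq 8\,.
\]
\end{theorem}

With $\pi\exp(3\pi)\approx3.9\times10^4$ in place of $8$, this is the main theorem of Irigoyen~\cite[Theorem~1]{irigoyen}; see also~\cite{irigoyen2}. We know of no other earlier proof. We do not claim that $8$ is optimal. The sections of length $2^p-1$ show that the best constant is at least $4/\pi$, and for these sections the bound $2$ holds~\cite[Proposition~2]{irigoyen}.

Summing over $k$ shows that the Lebesgue constant $\Lambda_N=\sup_{\overline{\D}}\sum_k|l_k^{(N)}|$ is at most $8N$, but more is known about it. Calvi and Phung~\cite{calviphung1} obtained $\Lambda_N=O(N\ln N)$, Chkifa~\cite{chkifa1} obtained $\Lambda_N\leq2N$, and Ouna\"{\i}es~\cite{ounaies} proved the sharp estimate $\Lambda_N\leq N$. The last result rests on the quadratic Lebesgue function $(\sum_k|l_k^{(N)}|^2)^{1/2}$ of Chkifa~\cite{chkifa2}. The maximum of that function is unbounded in $N$, so these estimates do not give Theorem~\ref{main}.

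\subsection{On the method}

We start, as in~\cite{irigoyen}, by factoring $P_N$ along the binary expansion of $N$ (Lemma~\ref{factor}). This factorization is known. It follows from the description of Leja sequences by Bia{\l}as-Cie\.z and Calvi~\cite[Theorem~5]{bialascalvi}, and the form used here comes from~\cite[Lemma~3 and Remark~2.1]{irigoyen}. We include a direct proof. It turns each $|l_k^{(N)}|$ into a product of cosines and quotients of cosines.

Two of our tools for this product are also borrowed. The duplication formula for the sine, behind~\eqref{dupl} below, is used in~\cite{calviphung1,calviphung2} and in~\cite[Lemma~6]{irigoyen}. The addition formula for the cosine, behind~\eqref{add}, is used in~\cite[Lemma~9]{irigoyen}.

The difference lies in how these are combined. The proof in~\cite{irigoyen} estimates the quotients one by one. It sorts them by means of an alternating binary expansion that encodes the position of the node, treats three ranges of the distance from $z$ to the node, with subcases, and ends with an induction on the number of ones in the binary expansion of $N$. Here we expand the product as a sum, and inequality~\eqref{key} bounds this sum by two telescoping ones (Lemma~\ref{trig}). The same computation covers all nodes and all points of the circle.

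\section{Two preliminary results}

Empty products are equal to $1$ and empty sums to $0$.

\subsection{A reminder on Leja sections}

We will use the identity
\begin{equation}\label{squares}
z^{2^r}-\eta^{2^r}=(z-\eta)\prod_{j=0}^{r-1}\left(z^{2^j}+\eta^{2^j}\right),
\qquad r\geq0,
\end{equation}
obtained by factoring a difference of squares $r$ times.

\begin{lemma}\label{factor}
Let $(\eta_j)_{j\geq1}$ be a Leja sequence for the unit disk, and let $N=\sum_{j\in E}2^j$ be the binary expansion of $N\geq1$. There is $\omega$ with $|\omega|=1$ such that
\[
P_N(z)=\prod_{j\in E}\left(z^{2^j}+\omega^{2^j}\right).
\]
\end{lemma}

\begin{proof}
For $N=1$, take $\omega=-\eta_1$. Suppose that the formula holds for $N$. Each factor has modulus at most $2$ on $\overline{\D}$, with equality at $z=\omega$. Hence every factor has modulus $2$ at the maximizer $\eta=\eta_{N+1}$. This means that $\eta^{2^j}=\omega^{2^j}$ for all $j\in E$; in particular $|\eta|=1$.

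Let $r\geq0$ be the smallest integer not in $E$. Then $N+1=2^r+\sum_{j\in E,\,j>r}2^j$ and, by~\eqref{squares},
\[
P_{N+1}(z)=(z-\eta)\prod_{j\in E}\left(z^{2^j}+\eta^{2^j}\right)
=\left(z^{2^r}-\eta^{2^r}\right)\prod_{j\in E,\,j>r}\left(z^{2^j}+\eta^{2^j}\right).
\]
This is the formula for $N+1$, with $\eta\exp(i\pi/2^r)$ in the role of $\omega$.
\end{proof}

\subsection{An estimate for a product of cosines}

\begin{lemma}\label{trig}
Let $p\geq0$ be an integer and let $x,y\in\R$ with $\cos(2^py)=0$. For $0\leq j<p$, set
\[
a_j=\left|\cos(2^jy)\right|,\qquad
b_j=\left|\cos(2^j(x-y))\right|,\qquad
c_j=\max\left(a_j,\left|\cos(2^jx)\right|\right).
\]
Then no $a_j$ vanishes, and
\[
\prod_{j=0}^{p-1}\frac{b_jc_j}{a_j}\leq8\,.
\]
\end{lemma}

\begin{proof}
For $0\leq j\leq p$, put $s_j=|\sin(2^jy)|$ and $d_j=|\sin(2^j(x-y))|$. We need three elementary estimates, valid for $0\leq j<p$.

First, $s_{j+1}=2s_ja_j$ and $d_{j+1}=2d_jb_j$. Since $s_p=1$, no $a_j$ vanishes, and
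\begin{equation}\label{dupl}
d_j\prod_{m=j}^{p-1}\frac{b_m}{a_m}=s_jd_p\leq s_j\,.
\end{equation}
Next, the addition formula for the cosine gives $|\cos(2^jx)|\leq a_j+s_jd_j$, so
\begin{equation}\label{add}
c_j-a_j\leq s_jd_j\,.
\end{equation}
Finally, the addition formula for the sine gives $s_j\leq d_j+|\sin(2^jx)|$. Since $\min(s_j,|\sin(2^jx)|)=(1-c_j^2)^{1/2}$, we get $s_j\leq(1-b_j^2)^{1/2}+(1-c_j^2)^{1/2}$, whence
\begin{equation}\label{key}
s_j^2\leq2(1-b_j^2)+2(1-c_j^2)\leq4(1-b_j)+4(1-c_j)\,.
\end{equation}

Now let $B_j=\prod_{m=0}^{j-1}b_m$ and $C_j=\prod_{m=j}^{p-1}c_m$ for $0\leq j\leq p$. These numbers lie in $[0,1]$, and $B_0=C_p=1$. Apply the identity $\prod_jr_j-1=\sum_j(r_j-1)\prod_{m>j}r_m$ to $r_j=c_j/a_j$, and multiply by $B_p$. This gives the first line of
\begin{align*}
\prod_{j=0}^{p-1}\frac{b_jc_j}{a_j}-B_p
&=\sum_{j=0}^{p-1}(c_j-a_j)\left(\prod_{m=j}^{p-1}\frac{b_m}{a_m}\right)B_j\,C_{j+1}\\
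&\leq\sum_{j=0}^{p-1}s_j^2\,B_j\,C_{j+1}
&&\text{by \eqref{add} and \eqref{dupl}}\\
&\leq4\sum_{j=0}^{p-1}(1-b_j)B_j+4\sum_{j=0}^{p-1}(1-c_j)C_{j+1}
&&\text{by \eqref{key}.}
\end{align*}
Both sums telescope, because $(1-b_j)B_j=B_j-B_{j+1}$ and $(1-c_j)C_{j+1}=C_{j+1}-C_j$. The product is therefore at most $B_p+4(1-B_p)+4(1-C_0)\leq8$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\begin{proof}
Fix $N\geq k\geq1$, and let $E$ and $\omega$ be as in Lemma~\ref{factor}. Dividing all the nodes by $\omega$ does not change the supremum of $|l_k^{(N)}|$ on $\overline{\D}$, so we may assume that
\[
P_N(z)=\prod_{j\in E}\left(z^{2^j}+1\right).
\]
The node $\zeta=\eta_k$ is a zero of $P_N$, so $\zeta^{2^p}=-1$ for some $p\in E$. By~\eqref{flip}, $l_k^{(N)}$ is the polynomial $P_N(z)/(z-\zeta)$ divided by its value at $\zeta$. Applying~\eqref{squares} to the factor $z^{2^p}+1=z^{2^p}-\zeta^{2^p}$, we obtain
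\begin{equation}\label{formula}
l_k^{(N)}(z)=\prod_{j=0}^{p-1}\frac{z^{2^j}+\zeta^{2^j}}{2\zeta^{2^j}}
\;\times\prod_{j\in E,\,j\neq p}\frac{z^{2^j}+1}{\zeta^{2^j}+1}\,.
\end{equation}

By the maximum principle we may take $|z|=1$. Write $z=e^{2ix}$ and $\zeta=e^{2iy}$. Then $\cos(2^py)=0$, and we use the notation of Lemma~\ref{trig}. In the first product of~\eqref{formula}, the factor of index $j$ has modulus $b_j$. In the second, a factor of index $j>p$ has modulus at most $1$, because $\zeta^{2^j}=1$, and a factor of index $j<p$ has modulus $|\cos(2^jx)|/a_j\leq c_j/a_j$. Since $c_j/a_j\geq1$, we may also insert this quotient for the indices $j<p$ that are not in $E$. Lemma~\ref{trig} then gives
\[
\left|l_k^{(N)}(z)\right|\leq\prod_{j=0}^{p-1}\frac{b_jc_j}{a_j}\leq8\,.\qedhere
\]
\end{proof}

\end{document}
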